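\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\dd{\,\mathrm{d}}

\title{Vanishing corrections for arbitrary continuous boundaries\\
in a linear model of FKPP fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h$ solve $\partial_th=\partial_x^2h+h$ to the right of an absorbing
boundary $m(t)$. Berestycki, Brunet, Harris and Roberts computed how fast
$h(m(t)+x,t)$ approaches a travelling wave when $m''$ has prescribed
asymptotics and the initial condition $h_0$ is $\cO(x^\nu e^{-x})$ with
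$\nu<-2$. We treat every continuous boundary and every bounded $h_0\ge0$
with $\int xe^xh_0(x)\dd x<\infty$, and we prove a converse.

Convergence to a front holds if and only if $m(t)-2t+\frac32\log t$ has a
finite limit. The best possible rate is $1/t$. For any rate $\epsilon(t)$
between $1$ and $1/t$, the error is $\cO(\epsilon)$ if and only if $m$ is
within $\cO(\epsilon)$ of an optimal curve, whose expansion we give. It is
enough to know the error at a single point $x$, except precisely when $x=1$
or $x=1-(-1)^ke^{-k\pi}$ for some integer $k\ge1$. We also prove the
asymptotics which the above authors expected for fronts normalised by
$h(m(t)+1,t)=1$ or by $\partial_xh(m(t),t)=1$.
\end{abstract}

\section{Introduction}

The Fisher--Kolmogorov--Petrovsky--Piscounov (FKPP) equation
\cite{Fis37,KPP37},
\[
\partial_th=\partial_x^2h+h-h^2,
\]
describes the invasion of an unstable state by a stable one. A solution
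started from a step turns into a travelling wave, and each of its level sets
is located at
\begin{equation}\label{classical}
2t-\frac32\log t+a-\frac{3\sqrt\pi}{\sqrt t}+c_*\frac{\log t}t
+\cO\Big(\frac1t\Big),\qquad c_*=\frac98(5-6\log2),
\end{equation}
for some constant $a$. The expansion up to $o(1)$ is due to Bramson
\cite{Bra83}. The $1/\sqrt t$ term was predicted by Ebert and van Saarloos
\cite{EvS00} and established by Nolen, Roquejoffre and Ryzhik \cite{NRR19}.
The $(\log t)/t$ term was predicted in \cite{BB16,BBD18a,BBD18b} and
established by Graham \cite{Gra19}, who also found that the shape of the
front differs from the wave at order $1/t$. The papers \cite{NRR19,Gra19}
deal with compact perturbations of a step.

The corrections in \eqref{classical} are produced far ahead of the front,
where the equation is almost linear. This suggests removing the term $h^2$
and imposing instead that $h$ vanishes on a moving boundary $m(t)$, as in
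\cite{HNRR13}. In this linear model the position is an input, and one singles
it out by asking that $h(m(t)+x,t)$ converge as fast as possible. Henderson
\cite{Hen16} showed, for compactly supported initial conditions, that the
best boundary of the form $2t-\frac32\log t-c/\sqrt t$ has $c=3\sqrt\pi$. The
main theorem of Berestycki, Brunet, Harris and Roberts
\cite[Theorem~2]{BBHR17} allows $h_0(x)=\cO(x^\nu e^{-x})$ with $\nu<-2$, and
$C^2$ boundaries $m(t)=2t-\frac32\log(t+1)+a+r_0(t)$ with $r_0(t)\to0$ and
$r_0''(t)=\cO(t^{-2-\eta})$ for some $\eta>0$. It states that, for a
constant $\alpha$,
\begin{equation}\label{old}
h\big(m(t)+x,t\big)=\alpha xe^{-x}\Big[1-r_0(t)-\frac{3\sqrt\pi}{\sqrt t}
+\cO\Big(t^{1+\frac\nu2}+t^{-\frac12-\eta}+\frac{\log t}t+r_0(t)^2\Big)\Big],
\end{equation}
and it identifies the term in $t^{1+\nu/2}$ when $h_0(x)\sim Ax^\nu e^{-x}$
with $-4<\nu<-2$. To our knowledge this is still the best result for a
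prescribed boundary.

Formula \eqref{old} only compares boundaries whose second derivative is
already known accurately. It does not exclude that a rougher boundary does as
well, or better. For the same reason it cannot be applied to a boundary
defined implicitly, for instance by
\begin{equation}\label{norm}
h\big(m(t)+1,t\big)=1\qquad\text{or}\qquad\partial_xh\big(m(t),t\big)=1.
\end{equation}
It is suggested in \cite[Section~2]{BBHR17} that either choice leads to
$r_0(t)\sim-3\sqrt{\pi/t}$ if $\nu<-3$, and to a correction of order
$t^{1+\nu/2}$ if $-3\le\nu<-2$. The second choice is a free boundary problem.
It was shown to be well posed in \cite{BBP19}, its boundary was located up to
$o(1)$ in \cite{BPT25}, and its vanishing corrections were obtained by a
formal singularity analysis in \cite{BBD18a}, together with the conditions on
$h_0$ under which they should appear.

In this paper we solve the problem of fastest convergence in the class of all
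continuous boundaries, for all the non-negative bounded initial conditions
that are compatible with the $-\frac32\log t$ delay. The coefficients that we
meet are the known ones in \eqref{classical}. What is new is that no
regularity is asked of $m$, and that the rate of convergence
\emph{determines} $m$ to the same accuracy. In particular we obtain the
expected asymptotics for both choices in \eqref{norm}. We make no claim about
the non-linear equation.

\section{The problem and the main results}

By a \emph{boundary} we mean any continuous function $m:[0,\infty)\to\R$ with
$m(0)=0$. We consider
\begin{equation}\label{pde}
\begin{cases}
\partial_th=\partial_x^2h+h&\text{for }x>m(t),\\
h(x,t)=0&\text{for }x\le m(t),
\end{cases}
\qquad h(x,0)=h_0(x).
\end{equation}
The solution is defined by the Feynman--Kac formula of
Section~\ref{sec:FK}; for smooth $m$ it is the classical solution. Throughout,
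$h_0$ is bounded, measurable and non-negative on $(0,\infty)$, and
\begin{equation}\label{H}
0<\int_0^\infty ye^yh_0(y)\dd y<\infty.
\end{equation}
We say that $h$ \emph{converges to a front} if there is a positive bounded
function $\omega$ on $(0,\infty)$ such that
\begin{equation}\label{conv}
\lim_{t\to\infty}h\big(m(t)+x,t\big)=\omega(x)\qquad\text{for each }x>0.
\end{equation}

\noindent Our conventions are as follows.
\begin{itemize}
\item The symbols $\cO$ and $o$ refer to $t\to\infty$ unless another limit is
indicated, and $C$ is a constant that may change from line to line.
\item $B$ is a Brownian motion started from $0$, with $\E[B_s^2]=2s$.
\item A \emph{rate} is a non-increasing function
$\epsilon:[0,\infty)\to(0,\infty)$ such that $(1+t)\epsilon(t)$ is
non-decreasing. For $0<\theta<1$ we put
\[
J_\theta\epsilon(t)=\frac1{1+t}\Big(\epsilon(0)
+\int_0^t\frac{\epsilon(s)}{(1+s)^\theta}\dd s\Big),\qquad J=J_{1/2}.
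\]
We will see that $J\epsilon=o(\epsilon)+\cO(1/t)$.
\item The tail of $h_0$ is measured by
\begin{equation}\label{defT}
T(t)=\int_0^\infty ye^yh_0(y)\big(1-e^{-y^2/4t}\big)\dd y,
\end{equation}
which tends to $0$. The functions $T(1+t)$ and $(1+t)^{-\theta}$,
$0\le\theta\le1$, are rates. In asymptotic statements we write them simply
as $T$ and $t^{-\theta}$.
\end{itemize}

We begin by identifying the boundaries for which there is a limit.

\begin{thm}\label{thm1}
The solution of \eqref{pde} converges to a front if and only if, for some
$a\in\R$,
\begin{equation}\label{bramson}
m(t)=2t-\frac32\log t+a+o(1).
\end{equation}
In that case the limit
$M=\lim_{t\to\infty}\int(x-2t)e^{x-2t}h(x,t)\dd x$ exists in $(0,\infty)$,
and
\begin{equation}\label{alpha}
\omega(x)=\alpha xe^{-x}\qquad\text{with}\qquad
\alpha=\frac{Me^{-a}}{\sqrt{4\pi}}.
\end{equation}
\end{thm}

\noindent\textbf{Remarks.}
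\begin{itemize}
\item Case (d) of \cite[Theorem~1]{BBHR17} is the corresponding statement for
$m''=\cO(t^{-2})$ and $\nu<-2$. The ``if'' part of Theorem~\ref{thm1} is in
the spirit of classical barrier estimates \cite{Uch80,Bra83}. The main point
is the ``only if'' part, where nothing is known about $m$ in advance.
\item Assumption \eqref{H} cannot be weakened. If \eqref{bramson} holds and
$A=\sup_t(m(t)-2t)$, comparison with the boundary $2t+A$ gives
$M\ge\int_A^\infty(y-A)e^yh_0(y)\dd y$. Applying this to truncations of
$h_0$, we see that $h(m(t)+x,t)\to\infty$ when the integral in \eqref{H}
diverges.
\item We require $\omega$ to be bounded in order to discard waves that travel
to the left, such as $xe^x$.
\end{itemize}

The next theorem extends \eqref{old} to all the boundaries of
Theorem~\ref{thm1}.

\begin{thm}\label{thm2}
For each $a\in\R$ and $M>0$ there is a smooth function $m_*$, depending only
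on $h_0$, $a$ and $M$, with
\begin{equation}\label{mstar}
m_*(t)=2t-\frac32\log t+a-\frac{3\sqrt\pi}{\sqrt t}+c_*\frac{\log t}t
-\big(1+o(1)\big)\frac{T(t)}M+\cO\Big(\frac1t\Big),
\end{equation}
and with the following property. Let $m$ be a boundary satisfying
\eqref{bramson} whose constants in Theorem~\ref{thm1} are $a$ and $M$, and set
$r=m-m_*$. If $\epsilon$ is a rate such that $r=\cO(\epsilon)$, then,
uniformly in $x>0$,
\begin{equation}\label{main}
h\big(m(t)+x,t\big)=\alpha e^{-x-r(t)}\Big[x+r(t)
-\E\big[r(t-\tau);\,\tau\le t/2\big]+\cO\big((1+x)^3J\epsilon(t)\big)\Big],
\end{equation}
where $\tau$ is the first time $s$ at which $m(t)+x-2s+B_s\le m(t-s)$.

Moreover, for each $a$ there is a smooth boundary satisfying \eqref{bramson}
for which $r(t)=0$ for all large $t$.
\end{thm}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The difference $r(t)-\E[r(t-\tau);\tau\le t/2]$ has no counterpart in
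\eqref{old}. It is as large as $r$ when $r$ oscillates on times of order one,
and it then changes the shape of the front.
\item Theorem~\ref{thm2} contains \eqref{old}. Under the hypotheses of
\eqref{old}, take $\epsilon=t^{-\min(\eta,1/2)}+T$. Then $r=\cO(\epsilon)$ and
$r'=\cO(\epsilon/t)$ by Proposition~\ref{prop:reg}(c), so the difference above
is $\cO(\epsilon/\sqrt t)$ by Lemma~\ref{lem:surv}. Furthermore
$T=\cO(t^{1+\nu/2}+t^{-1}\log t)$, and
\begin{equation}\label{Tnu}
T(t)\sim-A2^{\nu+1}\Gamma\Big(1+\frac\nu2\Big)t^{1+\frac\nu2}
\qquad\text{if }h_0(x)\sim Ax^\nu e^{-x}\text{ with }-4<\nu<-2.
\end{equation}
Initial conditions of variable sign are covered by linearity.
\end{itemize}

From now on, whenever $m$ satisfies \eqref{bramson}, the symbols $\omega$,
$m_*$ and $r$ have the meaning given to them by Theorems~\ref{thm1}
and~\ref{thm2}. Our main result says that the error in \eqref{conv} and the
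function $r$ have the same size. It involves the set
\[
\cE=\{1\}\cup\big\{1-(-1)^ke^{-k\pi}:k=1,2,\dots\big\}.
\]

\begin{thm}\label{thm3}
Suppose that $h$ converges to a front. For any rate $\epsilon$ and any
$x_0\in(0,\infty)\setminus\cE$, the following are equivalent:
\begin{itemize}
\item[(i)] $m(t)=m_*(t)+\cO(\epsilon(t))$;
\item[(ii)] $h(m(t)+x,t)=\omega(x)+\cO(\epsilon(t))$ uniformly in $x>0$;
\item[(iii)] $h(m(t)+x_0,t)=\omega(x_0)+\cO(\epsilon(t))$.
\end{itemize}
For each $x_0\in\cE$ there are $h_0$, $m$ and $\epsilon$ for which (iii) holds
and (i) fails. Finally, there is no boundary for which
$h(m(t)+x,t)=\omega(x)+o(1/t)$ for all $x$ in a non-empty open subinterval of
$(0,\infty)$.
\end{thm}

Hence, for every $h_0$ satisfying \eqref{H}, the best rate is $1/t$, it is
attained, and it is attained exactly when $m=m_*+\cO(1/t)$. We can also say
exactly when the universal terms of \eqref{classical} are selected.

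\begin{corr}\label{cor1}
Let $m$ be any boundary. On the left of the equivalences below, read ``for
some $\alpha>0$ and each $x>0$''; on the right, read ``for some $a\in\R$''.

\smallskip\noindent(a) If $\int_y^\infty e^xh_0(x)\dd x=o(y^{-2})$ as
$y\to\infty$, then
\[
h\big(m(t)+x,t\big)=\alpha xe^{-x}+o\big(t^{-\frac12}\big)
\iff m(t)=2t-\frac32\log t+a-\frac{3\sqrt\pi}{\sqrt t}+o\big(t^{-\frac12}\big).
\]
(b) If $\int_0^\infty x^3e^xh_0(x)\dd x<\infty$, then
\[
h\big(m(t)+x,t\big)=\alpha xe^{-x}+\cO(1/t)
\iff m(t)\text{ is given by \eqref{classical}}.
\]
In each case, if the condition on $h_0$ fails, then no boundary satisfies both
sides.
\end{corr}

Neither of the conditions in \eqref{norm} is covered by Theorem~\ref{thm3}. The
first one fixes the value of $h$ at the point where $\omega$ is maximal, and
$1\in\cE$. There we need the square of the rate.

\begin{thm}\label{thm4}
Suppose that $h$ converges to a front, and let $\epsilon$ be a rate. Each of
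the following conditions implies that $m(t)=m_*(t)+\cO(\epsilon(t))$.
\begin{itemize}
\item[(a)] $h(m(t)+1,t)=\omega(1)+\cO(\epsilon(t)^2)$.
\item[(b)] For some $t_0$, the functions $h$ and $\partial_xh$ are continuous
on $\{x\ge m(t),\,t\ge t_0\}$, and
$\partial_xh(m(t),t)=\alpha'+\cO(\epsilon(t))$ for some constant $\alpha'$.
\end{itemize}
\end{thm}

Taking $\epsilon=1/t$ and using \eqref{mstar} and \eqref{Tnu}, we confirm the
behaviour suggested in \cite{BBHR17}.

\begin{corr}\label{cor2}
Suppose that $h$ converges to a front and that one of the conditions in
\eqref{norm} holds for all large $t$, the second being understood in the
classical sense of Theorem~\ref{thm4}(b). Then $m=m_*+\cO(1/t)$. In
particular, $m(t)-2t+\frac32\log t-a$ is equivalent to $-3\sqrt{\pi/t}$ if
$h_0(x)=\cO(x^\nu e^{-x})$ with $\nu<-3$, and to a negative multiple of
$t^{1+\nu/2}$ if $h_0(x)\sim Ax^\nu e^{-x}$ with $A>0$ and $-3\le\nu<-2$.
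\end{corr}

We do not settle whether a boundary satisfying \eqref{conv} and the first
condition in \eqref{norm} exactly does exist.

\section{Writing the solution with a killed Brownian motion}\label{sec:FK}

The method of \cite{BBHR17} starts with a Girsanov transform, which requires a
derivative of $m$. We use only representations that make sense for continuous
curves. Put $\delta(t)=m(t)-2t$ and $u(z,t)=e^zh(2t+z,t)$. Then \eqref{pde}
becomes the heat equation $\partial_tu=\partial_z^2u$ on $\{z>\delta(t)\}$ with
initial value $u_0(y)=e^yh_0(y)\mathbf 1_{y>0}$, and
\begin{equation}\label{hu}
h\big(m(t)+x,t\big)=e^{-x-\delta(t)}u\big(\delta(t)+x,t\big).
\end{equation}

Call a measurable function $v$ on $\R$ a \emph{datum} if $|v(y)|\le Ce^y$ and
$\int(1+|y|)|v(y)|\dd y<\infty$. For a datum $v$ and a continuous curve
$\gamma:[0,\infty)\to\R$, let
\[
\tau(\gamma,z,t)=\inf\big\{s\in[0,t]:z+B_s\le\gamma(t-s)\big\},\qquad
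u[\gamma,v](z,t)=\E\big[v(z+B_t);\,\tau(\gamma,z,t)>t\big],
\]
with $\inf\emptyset=\infty$. The solution of \eqref{pde} is defined by
$u=u[\delta,u_0]$. We use freely the following standard facts. The function
$u[\gamma,v]$ vanishes for $z\le\gamma(t)$, is bounded by
$\|v\|_1/\sqrt{4\pi t}$, and is caloric (that is, a smooth solution of the heat
equation) on $\{z>\gamma(t),\,t>0\}$. If $\gamma$ is smooth, it is smooth up to
the boundary for $t>0$. If $v\ge0$, it decreases when $\gamma$ increases, and it
is positive for $z>\gamma(t)$ unless $v=0$ a.e.\ on $(\gamma(0),\infty)$.

We write
\[
p_t(x)=\frac{e^{-x^2/4t}}{\sqrt{4\pi t}},\qquad
K_t(x,y)=p_t(x-y)-p_t(x+y),\qquad k_t(x)=-2p_t'(x)=\frac xt\,p_t(x).
\]
By time reversal, $u(\cdot,t)$ is the density of a Brownian motion with initial
measure $u_0(y)\dd y$, killed at the time $\zeta$ when it first meets $\delta$.
Let $\mu$ be the distribution of $\zeta$ on $(0,\infty)$. It is a finite measure
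without atoms. It\^o's formula gives, for $\phi\in C_c^\infty(\R)$ and $t<t'$,
\begin{equation}\label{weak}
\int\big(u(z,t')-u(z,t)\big)\phi(z)\dd z
=\int_t^{t'}\!\!\int u(z,s)\phi''(z)\dd z\dd s
-\int_t^{t'}\phi\big(\delta(s)\big)\,\mu(\mathrm ds).
\end{equation}
By the strong Markov property,
$u(z,t)=p_t*u_0(z)-\int_0^tp_{t-s}(z-\delta(s))\,\mu(\mathrm ds)$ for all
$z\ne\delta(t)$. We subtract the value at $\delta(t)-1$, which is zero, from the
value at $\delta(t)+1$:
\begin{equation}\label{reflect}
u\big(\delta(t)+1,t\big)=\int K_t\big(1,y-\delta(t)\big)u_0(y)\dd y
-\int_0^tK_{t-s}\big(1,\delta(s)-\delta(t)\big)\,\mu(\mathrm ds).
\end{equation}
This is a variant of the classical integral equations for first passage times;
see \cite{Pes02}.

\section{A toolbox for rates and regular curves}\label{sec:tools}

Let $w(t)$ be positive. A function $f(t)$ belongs to $S(w)$ if it is smooth for
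large $t$ and $f^{(j)}=\cO(w\,t^{-j})$ for all $j\ge0$. Similarly, $f(x,t)$
belongs to $S(w)$ if for all $i,j\ge0$ and $A>0$,
\[
\sup_{0\le x\le A\sqrt t}\big|\partial_x^i\partial_t^jf(x,t)\big|
=\cO\big(w(t)\,t^{-i/2-j}\big).
\]
A curve $\gamma\in C^\infty([0,\infty))$ is \emph{regular} if
$\gamma'\in S(1/t)$.

\begin{lem}\label{lem:rates}
Let $\epsilon$ be a rate and $\theta\in\{\frac25,\frac12\}$.
\begin{itemize}
\item[(a)] $J_\theta\epsilon$ is a rate and
$J_\theta\epsilon(t)\ge\epsilon(t)(1+t)^{-\theta}$. Moreover
$J_\theta\epsilon=\cO(\epsilon^{1-\theta}t^{-\theta})=o(\epsilon)+\cO(1/t)$,
and $J_\theta^3\epsilon=\cO(1/t)$.
\item[(b)] There is a smooth function $\tilde\epsilon\in S(\epsilon)$ on
$[0,\infty)$ with $2\epsilon\le\tilde\epsilon\le4\epsilon$.
\item[(c)] If $f$ is bounded and not identically zero, then
$\bar f(t)=\sup_{s\ge0}|f(s)|\min\big(1,\frac{1+s}{1+t}\big)$ is the smallest
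rate above $|f|$. If $f=o(\epsilon)+\cO(1/t)$, then the same is true of
$\bar f$.
\end{itemize}
\end{lem}

\begin{proof}
The function $(1+t)\epsilon(t)$ is either bounded or tends to infinity.
Therefore a bounded function is $o(\epsilon)+\cO(1/t)$ if and only if, for each
$\kappa>0$, its modulus is at most $\kappa\epsilon+C_\kappa/(1+t)$ for some
$C_\kappa$.

(a) $J_\theta\epsilon(t)$ is the average over $[-1,t]$ of the non-increasing
function $\epsilon(s)(1+s)^{-\theta}$, extended by $\epsilon(0)$ to $[-1,0]$.
This gives the first two claims. Let $A=(1+t)\epsilon(t)/\epsilon(0)\ge1$. For
$s\le t$ we have $\epsilon(s)\le\epsilon(0)\min(1,A/(1+s))$, so that
$(1+t)J_\theta\epsilon(t)\le CA^{1-\theta}$. For the last claim it suffices to
take $\epsilon$ constant and compute.

(b) Take $\tilde\epsilon(t)=4\int\epsilon((1+t)s-1)\chi(s)\dd s$, where $\chi$
is a smooth probability density supported in $(1,2)$.

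(c) A positive function $\epsilon$ is a rate if and only if
\begin{equation}\label{rateineq}
\epsilon(t)\ge\epsilon(s)\min\Big(1,\frac{1+s}{1+t}\Big)
\qquad\text{for all }s,t\ge0,
\end{equation}
and a finite-valued supremum of rates is a rate. This gives the first claim.
The second follows because $\kappa\epsilon+C_\kappa/(1+t)$ is a rate.
\end{proof}

\begin{lem}\label{lem:surv}
Let $\gamma$ be regular, $t\ge2$, $x>0$, $z=\gamma(t)+x$ and
$\tau=\tau(\gamma,z,t)$. For $0<s\le t/2$ and $\phi\in L^1(\R)$,
\[
\P(\tau>s)\le\frac{Cx}{\sqrt s},\qquad
\E\big[|\phi(z+B_{t/2})|;\,\tau>t/2\big]\le\frac{Cx}t\|\phi\|_1,
\]
where $C$ depends only on $\gamma$.
\end{lem}

\begin{proof}
For $s\le t/2$ we have $\gamma(t-s)\ge\gamma(t)-cs$ with $c=C/t$. The formula
for the probability of staying above a line gives
\[
\P(\tau>s)\le\P(B_s<cs+x)-e^{-cx}\,\P(B_s<cs-x)\le2xp_s(0)+cx.
\]
For the second bound, apply the Markov property at time $t/4$ and use
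$p_{t/4}\le Ct^{-1/2}$.
\end{proof}

\begin{lem}\label{lem:schauder}
Let $\gamma$ be regular and $\epsilon$ a rate. Suppose that $W$ is smooth for
$x\ge0$ and large $t$, and that
\[
\partial_tW=\partial_x^2W+\gamma'(t)\partial_xW+f,\qquad W(0,t)=0.
\]
If $f\in S(\epsilon t^{-2})$ and
$\int_0^{A\sqrt t}|W(x,t)|\dd x=\cO(\epsilon t^{-1/2})$ for each $A$, then
$W\in S(\epsilon/t)$.
\end{lem}

\begin{proof}
Consider $(\xi,s)\mapsto t\,\epsilon(t)^{-1}W(\xi\sqrt t,ts)$ on
$[0,A+1]\times[\frac12,2]$. As $t\to\infty$ this function is bounded in $L^1$,
and it vanishes at $\xi=0$. It solves a heat equation whose drift
$\sqrt t\,\gamma'(ts)$ and source are bounded in every $C^k$. The local maximum
principle and the Schauder estimates up to a flat boundary \cite{Lie96} then
bound it in every $C^k([0,A]\times[\frac34,2])$.
\end{proof}

\section{Local behaviour of the boundary and necessity in
Theorem~\ref{thm1}}

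In this section we assume \eqref{conv} and deduce \eqref{bramson}. The rest of
Theorem~\ref{thm1} is proved in Section~\ref{sec:thm2}.

\subsection{The boundary on bounded time intervals}

\begin{prop}\label{prop:local}
If $h$ converges to a front, then $\delta(t)\to-\infty$, and
$\delta(t+s)-\delta(t)\to0$ locally uniformly in $s$. Moreover there is
$\alpha>0$ such that $\omega(x)=\alpha xe^{-x}$ and
$\mu([t,t+1])\sim\alpha e^{\delta(t)}$.
\end{prop}

\begin{proof}
Let $w(x,t)=e^{-\delta(t)}u(\delta(t)+x,t)$, which converges to
$\Omega(x)=e^x\omega(x)$ for each $x>0$. Since $u\le Ct^{-1/2}$ and
$\Omega(1)>0$, we have $\delta(t)\to-\infty$.

Conditioning on $B_t$, we write $u(z,t)$ as the integral of $u_0(y)p_t(z-y)$
times the probability that a bridge from $y$ to $z$ stays above $\delta$. For
$y>0$, both factors are non-decreasing in $z\le0$. So $w(\cdot,t)$ is
non-decreasing on $(0,-\delta(t))$. It follows that $\Omega$ is non-decreasing
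and, by dominated convergence, that $w(\cdot,t)\to\Omega$ in $L^1(0,A)$ for each
$A$.

Put $d_t(s)=\delta(t+s)-\delta(t)$, and let $s_t$ be the smaller of $1$ and the
first $s>0$ with $|d_t(s)|=1$. For $\phi\in C_c^\infty(\R)$ define the smooth
function
\[
\Phi_\phi(d)=e^d\int_0^\infty\Omega(x)\phi(x+d)\dd x.
\]
Apply \eqref{weak} to $\phi(\cdot-\delta(t))$ and divide by $e^{\delta(t)}$.
Uniformly in $s\in[0,s_t]$,
\begin{equation}\label{weak2}
\Phi_\phi\big(d_t(s)\big)-\Phi_\phi(0)
=\int_0^s\Phi_{\phi''}\big(d_t(\sigma)\big)\dd\sigma
-e^{-\delta(t)}\int_0^s\phi\big(d_t(\sigma)\big)\,\mu(t+\mathrm d\sigma)+o(1).
\end{equation}

We first show that $\omega$ is not a.e.\ constant. Suppose that it is, and take
a non-zero $\phi\ge0$ supported in $(1,\infty)$. Then $\Phi_\phi$ and
$\Phi_{\phi''}$ are equal to the same positive constant on $[-1,1]$, so
\eqref{weak2} forces $s_t\to0$. There are arbitrarily large $t$ with
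$\delta(t)=\max_{[t,\infty)}\delta$, and for those $d_t(s_t)=-1$. Now take a
non-zero $\phi\ge0$ supported in $(-1,0)$. Then \eqref{weak2} gives
$\Phi_\phi(-1)\le0$, which contradicts $\Omega>0$.

Since $\Phi_\phi'(0)=\int_0^\infty\omega(x)(e^x\phi(x))'\dd x$, we can therefore
choose $\phi$ supported in $(0,\infty)$, and $d_0\in(0,1)$, such that $\phi=0$
and $\Phi_\phi'\ne0$ on $[-d_0,d_0]$. As long as $|d_t|\le d_0$, the term in
$\mu$ is absent from \eqref{weak2}, and $|d_t(s)|\le Cs+o(1)$. By Gronwall's
lemma, $d_t$ converges uniformly on some interval $[0,s_0]$ to the solution of
$\Phi_\phi'(d)\,\dot d=\Phi_{\phi''}(d)$, $d(0)=0$. The identity
$d_t(s+s')=d_t(s)+d_{t+s}(s')$ shows that the limit is linear, say $(v-2)s$, and
that the convergence is locally uniform on $\R$. As $\delta\to-\infty$, we have
$v\le2$.

Now let $\phi$ be any test function supported in $(0,\infty)$. Letting
$t\to\infty$ in \eqref{weak2} and differentiating at $s=0$ gives
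$(v-2)\Phi_\phi'(0)=\Phi_{\phi''}(0)$. This says that
$\omega''+v\omega'+\omega=0$ in the sense of distributions. The monotone
function $\Omega$ is thus a.e.\ equal to a smooth function, hence equal to it
everywhere. For $v<2$ the equation has no positive bounded solution on
$(0,\infty)$. So $v=2$ and $\Omega(x)=\alpha x+\alpha_0$.

Finally, $d_t\to0$ and $\Phi_{\phi''}(0)=\alpha\phi(0)-\alpha_0\phi'(0)$ for
every test function. Take $s=1$ in \eqref{weak2}. With $\phi=1$ near $0$ we get
$e^{-\delta(t)}\mu([t,t+1])\to\alpha$. With $\phi(x)=x$ near $0$ we then get
$\alpha_0=0$, and so $\alpha>0$.
\end{proof}

\subsection{Proof of the ``only if'' part of Theorem~\ref{thm1}}

We write $c=\delta(t)$ and $R(t)=\delta(t)+\frac32\log t$, and we estimate the
terms of \eqref{reflect}. Its left-hand side is $(\alpha+o(1))e^c$.

Let $I_j=[t-j-1,t-j]\cap[0,\infty)$ for $j\ge0$. By
Proposition~\ref{prop:local}, $\mu(I_j)\le Ce^{\delta(s)}$ for all $s\in I_j$.
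The kernel $K_\sigma(1,y)$ has the sign of $y$. Its modulus is at most
$C|y|\sigma^{-3/2}$, and at most $C|y|$ if $|y|\le\frac12$. So for any fixed
$L\ge0$ and large $t$,
\begin{equation}\label{near}
\int_0^t\big|K_{t-s}(1,\delta(s)-c)\big|\mathbf 1_{\delta(s)\le c+L}
\,\mu(\mathrm ds)
\le Ce^c\sum_{j\ge0}\
\sup_{\substack{s\in I_j\\ \delta(s)\le c+L}}
\frac{|\delta(s)-c|\,e^{\delta(s)-c}}{(1+j)^{3/2}}=o(e^c).
\end{equation}
The last step is dominated convergence: the numerators are bounded, and for each
$j$ they tend to $0$.

Times with $\delta(s)>c$ contribute negatively to the right-hand side of
\eqref{reflect}. Hence \eqref{near} with $L=0$ gives
$e^c\le C(1+|c|)t^{-3/2}$, and so $e^{\delta(t)}=\cO(t^{-3/2}\log t)$. In
particular
\begin{equation}\label{mutail}
\int_t^{t+1}e^{|\delta(s)|/20}\,\mu(\mathrm ds)=\cO\big(t^{-7/5}\big).
\end{equation}
For $\lambda>0$ the martingale $e^{-\lambda(y+B_s)-\lambda^2s}$ tends to $0$,
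and it is bounded up to time $\zeta$ because $\delta(s)=o(s)$. Optional stopping
gives
\[
\int e^{-\lambda y}u_0(y)\dd y
=\int e^{-\lambda\delta(s)-\lambda^2s}\,\mu(\mathrm ds),
\]
which is a form of the relation of \cite{BD15,BBD18a}. Letting $\lambda\to0$
with the help of \eqref{mutail}, we find that $\mu$ has total mass $\int u_0$.
Thus the number
\[
M'=\int(y-c)u_0(y)\dd y-\int\big(\delta(s)-c\big)\,\mu(\mathrm ds)
\]
does not depend on $c$.

The explicit form of $K$ shows that, for $s\le t/2$,
\[
\big|\sqrt{4\pi}\,t^{3/2}K_{t-s}(1,y)-y\big|
\le C|y|\min\Big(1,\frac{1+s+y^2}t\Big).
\]
We insert this in \eqref{reflect} and use \eqref{H} and \eqref{mutail}. As
$t\to\infty$ through times at which $|c|\le2\log t$,
\begin{equation}\label{Req}
\big(\alpha+o(1)\big)e^{R(t)}=\frac{M'}{\sqrt{4\pi}}+o(1)
-t^{3/2}\int_{t/2}^tK_{t-s}\big(1,\delta(s)-c\big)\,\mu(\mathrm ds).
\end{equation}
At the other large times $R(t)<0$. So \eqref{near} with $L=0$ shows that $R$ is
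bounded above.

Suppose that $R(t_n)$ has a finite limit $a$ along some sequence
$t_n\to\infty$. Since $R$ is bounded above, there is $L$ such that
$\delta\le\delta(t_n)+L$ on $[t_n/2,t_n]$ for all $n$. By \eqref{near} the last
term of \eqref{Req} then tends to $0$, and $\alpha e^a=M'/\sqrt{4\pi}$. Thus $R$
has at most one finite limit point. Being continuous and bounded above, it either
converges or tends to $-\infty$.

In the second case $\int u(z,t)\dd z=\mu((t,\infty))=o(t^{-1/2})$. But
$u(\cdot,1)$ is positive on $(A,\infty)$, where $A=\sup\delta$. Comparison with
the constant curve $A$ from time $1$ onwards gives
$\liminf\sqrt t\int u(z,t)\dd z>0$. So $R$ converges, which is
\eqref{bramson}.\qed

\section{Comparison with regular curves and proof of
Theorem~\ref{thm2}}\label{sec:thm2}

The proof rests on two propositions. The first says that a solution remembers
the early part of its boundary mainly through one number.

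\begin{prop}\label{prop:comp}
Let $\gamma$ be regular and $\epsilon$ a rate. For $i=1,2$ let
$u_i=u[\delta_i,v_i]$, where $v_i$ is a datum, $\delta_i$ is continuous and
$\delta_i-\gamma=\cO(\epsilon)$.
\begin{itemize}
\item[(a)] $\|u_i(\cdot,t)\|_1=\cO(t^{-1/2})$, and
$M(u_i)=\lim_{t\to\infty}\int zu_i(z,t)\dd z$ exists in $\R$. It is positive if
$\gamma$ is bounded above, $v_i\ge0$ and $u_i\not\equiv0$.
\item[(b)] $|M(u[\gamma,v])|\le C\int(1+|y|)|v(y)|\dd y$ for every datum $v$,
where $C$ depends only on $\gamma$.
\item[(c)] If $v_1-v_2$ has compact support and $M(u_1)=M(u_2)$, then
$\|(u_1-u_2)(\cdot,t)\|_1=\cO(t^{-1/2}J\epsilon)$.
\end{itemize}
\end{prop}

Fix $a\in\R$ and $M>0$, and define $\alpha$ by \eqref{alpha}. Let $\gamma$ be a
regular curve with $A=\sup\gamma<\infty$. By Proposition~\ref{prop:comp}(a) and
linearity, there is a unique $\lambda\in\R$ for which
\[
u_\gamma=u\big[\gamma,\,u_0+\lambda\mathbf 1_{[A,A+1]}\big]
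\qquad\text{satisfies}\qquad M(u_\gamma)=M.
\]
We set $V_\gamma(x,t)=u_\gamma(\gamma(t)+x,t)$ and
$g_\gamma(t)=\partial_xV_\gamma(0,t)$. We also fix a regular curve $\gamma_0$
with $\gamma_0(0)=0$ and
\[
\gamma_0(t)=-\frac32\log t+a+q(t),\qquad
q(t)=-\frac{3\sqrt\pi}{\sqrt t}+c_*\frac{\log t}t,\qquad\text{for }t\ge1.
\]
The second proposition describes these solutions and provides the optimal curve.

\begin{prop}\label{prop:reg}
Let $\gamma$ and $\beta$ be regular and bounded above, and let $\epsilon$ be a
rate.
\begin{itemize}
\item[(a)] $g_\gamma\in S(t^{-3/2})$, and
$V_\gamma(x,t)=xg_\gamma(t)+\cO\big((1+x)^3t^{-5/2}\big)$ uniformly in $x\ge0$.
\item[(b)] If $\gamma-\beta\in S(\epsilon)$, then
$g_\gamma-g_\beta\in S(t^{-3/2}J\epsilon)$.
\item[(c)] There is a regular curve $\delta_*$ such that
$g_{\delta_*}=\alpha e^{\delta_*}(1+\cO(1/t))$, and
\[
\delta_*-\gamma_0\in S(T),\qquad
\delta_*-\gamma_0=-\big(1+o(1)\big)T/M+\cO(1/t).
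\]
\end{itemize}
\end{prop}

Both propositions come from a decay estimate given in Section~\ref{sec:decay},
and they are proved in Sections~\ref{sec:comp} and~\ref{sec:reg}. We first use
them.

\begin{proof}[Proof of Theorem~\ref{thm2} and end of the proof of
Theorem~\ref{thm1}]
Define $m_*(t)=2t+\delta_*(t)$, so that \eqref{mstar} holds. Let $m$ satisfy
\eqref{bramson}. Then $\delta$ stays at bounded distance from $\gamma_0$, so
$M(u)$ exists and is positive by Proposition~\ref{prop:comp}(a). This is the
limit in Theorem~\ref{thm1}, and we take $M=M(u)$.

Multiplying $\epsilon$ by a constant, we may assume that $|r|\le\epsilon$. The
curve $\gamma=\delta_*-\tilde\epsilon$ is regular and lies strictly below
$\delta$. By Proposition~\ref{prop:reg}(b) and (c),
\begin{equation}\label{gg}
g_\gamma=\alpha e^{\delta_*}\big(1+\cO(J\epsilon)\big).
\end{equation}
Let $z=\delta(t)+x$. The time $\tau$ of the theorem is $\tau(\delta,z,t)$, and
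$\tau\le\tau(\gamma,z,t)$. The process $u_\gamma(z+B_s,t-s)$ is a bounded
martingale up to time $\min(\tau,t/2)$. Together with the Markov property for
$u$, this gives
\begin{multline}\label{three}
u(z,t)=u_\gamma(z,t)
-\E\big[u_\gamma\big(\delta(t-\tau),t-\tau\big);\,\tau\le t/2\big]\\
+\E\big[(u-u_\gamma)(z+B_{t/2},t/2);\,\tau>t/2\big].
\end{multline}
The last term is $\cO((1+x)t^{-3/2}J\epsilon)$ by Lemma~\ref{lem:surv} and
Proposition~\ref{prop:comp}(c). By Proposition~\ref{prop:reg}(a),
\[
u_\gamma(z,t)=g_\gamma(t)\big(x+r(t)+\tilde\epsilon(t)\big)
+\cO\big((1+x)^3t^{-5/2}\big).
\]
Using also $g_\gamma'=\cO(t^{-5/2})$ and $\tilde\epsilon'=\cO(\epsilon/t)$, we
have on the event $\{\tau\le t/2\}$
\[
u_\gamma\big(\delta(t-\tau),t-\tau\big)
=g_\gamma(t)\big(r(t-\tau)+\tilde\epsilon(t)\big)
+\cO\big((1+\epsilon(t)\tau)\,t^{-5/2}\big).
\]
Lemma~\ref{lem:surv} gives $\P(\tau>t/2)\le C(1+x)/\sqrt t$ and
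$\E[\tau;\tau\le t/2]\le C(1+x)\sqrt t$. Since $1/t$ and $\epsilon/\sqrt t$ are
both $\cO(J\epsilon)$, \eqref{three} becomes
\[
u(z,t)=g_\gamma(t)\Big(x+r(t)-\E\big[r(t-\tau);\,\tau\le t/2\big]\Big)
+\cO\big((1+x)^3t^{-3/2}J\epsilon\big).
\]
With \eqref{gg} and \eqref{hu}, this is \eqref{main}. We always have $r\to0$, so
we may take $\epsilon$ constant. Then $J\epsilon\to0$, and we obtain
\eqref{conv} and \eqref{alpha}. This completes the proof of Theorem~\ref{thm1}.

It remains to find a boundary with $r=0$ for large $t$. This needs an argument
because $m_*$ depends on $M$, which depends on the boundary. Take $\delta_*$ for
the value $M=\int yu_0(y)\dd y$. Choose a smooth curve $\beta_0\le0$ with
$\beta_0(0)=0$ and $\beta_0=\delta_*$ for large $t$. For $\lambda\ge0$ let
$\beta_\lambda=\beta_0+\lambda\chi$, where $\chi\ge0$ is a non-zero smooth
function supported in $(0,1)$, and let $M_\lambda=M(u[\beta_\lambda,u_0])$.
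Comparison with the zero curve gives $M_0\ge M$.

For each $z$, the quantity $u[\beta_\lambda,u_0](z,1)$ is continuous in
$\lambda$ by the Cameron--Martin formula, tends to $0$ as $\lambda\to\infty$, and
is at most $p_1*u_0(z)$. We apply Proposition~\ref{prop:comp}(b) from time $1$
onwards. By dominated convergence, $M_\lambda$ is continuous and tends to $0$.
Hence $M_\lambda=M$ for some $\lambda$, and $m(t)=2t+\beta_\lambda(t)$ is the
required boundary.
\end{proof}

\subsection{Decay of solutions with vanishing first moment}\label{sec:decay}

Let $\gamma$ be regular and $\epsilon$ a rate. In this subsection $W$ is smooth
for $x\ge0$ and $t>0$, is bounded by $Ce^x$ on bounded time intervals, and solves
\[
\partial_tW=\partial_x^2W+\gamma'(t)\partial_xW+f,\qquad W(0,t)=b(t),\qquad
W(\cdot,t)\to W_0\text{ in }L^1_{\rm loc}\text{ as }t\to0.
\]
We assume that
\[
|b(t)|\le\frac{C\epsilon(t)}{(1+t)^{3/2}},\qquad
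|f(x,t)|\le\frac{Ce^{-x/\sqrt{1+t}}}{(1+t)^{13/4}},\qquad
\int_0^\infty(1+y)|W_0(y)|\dd y<\infty.
\]
Norms and space integrals are taken on $(0,\infty)$. Define
\begin{equation}\label{defF}
F(x,t)=\int\big(K_t(x,y)-yk_t(x)\big)W_0(y)\dd y,\qquad
T_0(t)=\int y\min\Big(1,\frac{y^2}{1+t}\Big)|W_0(y)|\dd y.
\end{equation}
Note that $T_0$ is a rate unless it is zero.

\begin{prop}\label{prop:decay}
(a) $\|W(\cdot,t)\|_1=\cO(t^{-1/2})$, and $M_W=\lim_{t\to\infty}\int xW(x,t)\dd x$
exists. If $b=0$ and $f=0$, then $|M_W|\le C\int(1+y)|W_0|$ with $C$ depending
only on $\gamma$.

\smallskip\noindent(b) $\sqrt t\,\|F(\cdot,t)\|_1=\cO(T_0)$. If $M_W=0$, then
$\sqrt t\,\|(W-F)(\cdot,t)\|_1=\cO(J\epsilon)+o(T_0)$.
\end{prop}

\begin{proof}
Adding $(1+t)^{-3/4}$ to $\epsilon$ changes $J\epsilon$ by $\cO(1/t)$, so we
assume that $\epsilon\ge(1+t)^{-3/4}$.

\medskip\noindent\emph{A tail bound.} Fix $s>0$. Let
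$D_\sigma=B_\sigma+\gamma(s)-\gamma(s-\sigma)$ and
$Z=\sup_{\sigma\le s}|D_\sigma|$, so that
$\P(Z\ge x)\le Ce^{-x^2/(C(1+s))}$. We extend $W_0$ by zero. The Feynman--Kac
formula for the process $x+D_\sigma$, stopped at $0$, gives
\begin{equation}\label{FKbound}
|W(x,s)|\le\E|W_0(x+D_s)|
+C(1+s)\Big(\P(Z\ge x/2)+e^{-x/(2\sqrt{1+s})}\Big),
\end{equation}
and the second term is absent if $b=0$ and $f=0$. In particular
$\int(1+x)|W(x,s)|\dd x$ is locally bounded in $s$. Let $\ell=s^{11/20}$.
Distinguishing the cases $Z\le y$ and $Z>y$, we see that for $y>0$
\[
\min\Big(1,\frac{(y-D_s)^2}t\Big)\mathbf 1_{y-D_s>\ell}
\le4\min\Big(1,\frac{y^2}t\Big)\mathbf 1_{y>\ell/2}
+\frac{4Z^2}t\mathbf 1_{Z>\ell/2}.
\]
Therefore \eqref{FKbound} implies, for $t\ge1$,
\[
\int_\ell^\infty\min\Big(1,\frac{x^2}t\Big)|W(x,s)|\dd x
\le4\int_{\ell/2}^\infty\min\Big(1,\frac{y^2}t\Big)|W_0(y)|\dd y
+\frac C{t(1+s)}.
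\]
We integrate in $s$:
\begin{equation}\label{tail}
\begin{aligned}
\int_0^\infty\frac{\mathrm ds}{1+s}\int_{s^{11/20}}^\infty
\min\Big(1,\frac{x^2}t\Big)|W(x,s)|\dd x
&\le C\int\log(2+y)\min\Big(1,\frac{y^2}t\Big)|W_0(y)|\dd y+\frac Ct\\
&=o(T_0)+\cO(1/t).
\end{aligned}
\end{equation}
For the last step, cut the integral at a large constant and use
$\log(2+y)/y\to0$.

\medskip\noindent\emph{Duhamel's formula.} Let
$L_t(x,y)=\partial_yK_t(x,y)=\frac12\big(k_t(x-y)+k_t(x+y)\big)$. Since
$\partial_tk_t=k_t''$, scaling and Taylor's formula give
\begin{equation}\label{Lbounds}
\|L_t(\cdot,y)\|_1\le\frac C{\sqrt t},\qquad
\|L_{t-s}(\cdot,y)-k_t\|_1\le\frac C{\sqrt t}\min\Big(1,\frac{s+y^2}t\Big)
\quad\text{for }0\le s\le\frac t2.
\end{equation}
As $K_t(x,y)=\int_0^yL_t(x,y')\dd y'$, the bound on $F$ follows. Next,
differentiate $s\mapsto\int K_{t-s}(x,y)W(y,s)\dd y$ and integrate by parts. This
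yields
\begin{equation}\label{duhamel}
W(x,t)=\int K_t(x,y)W_0(y)\dd y
+\int_0^t\!\!\int_{[0,\infty)} L_{t-s}(x,y)\,\Lambda_s(\mathrm dy)\dd s,
\end{equation}
where the signed measure $\Lambda_s$ has an atom $b(s)$ at $0$ and the density
$\int_y^\infty f(y',s)\dd y'-\gamma'(s)W(y,s)$ on $(0,\infty)$. With
$N(s)=\sqrt{1+s}\,\|W(\cdot,s)\|_1$, its total variation satisfies
\begin{equation}\label{TV}
\|\Lambda_s\|\le C\big(\epsilon(s)+N(s)\big)(1+s)^{-3/2}.
\end{equation}

\medskip\noindent\emph{Proof of (a).} By \eqref{Lbounds}--\eqref{TV}, for
$t\ge1$,
\[
N(t)\le C\int y|W_0(y)|\dd y
+C\int_0^t\sqrt{\frac t{t-s}}\;\frac{\epsilon(s)+N(s)}{(1+s)^{3/2}}\dd s.
\]
We have $\int_{t_0}^t\sqrt{t/(t-s)}\,(1+s)^{-3/2}\dd s\le Ct_0^{-1/2}$ for
$t\ge t_0$, and $N$ is locally bounded. Taking $t_0$ large shows that $N$ is
bounded. Since $\int xK_t(x,y)\dd x=y$ and $\int xL_t(x,y)\dd x=1$,
\eqref{duhamel} shows that the limit exists and that
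\begin{equation}\label{MW}
M_W=\int yW_0(y)\dd y+\int_0^\infty\Lambda_s\big([0,\infty)\big)\dd s.
\end{equation}
If $b=0$ and $f=0$, then $\epsilon$ can be removed from these estimates, and
$\|W(\cdot,t)\|_1\le\|W_0\|_1$ by \eqref{FKbound}. The same argument then bounds
$\sup N$, and hence $|M_W|$, by $C\int(1+y)|W_0|$.

\medskip\noindent\emph{Proof of (b).} Multiply \eqref{MW} by $k_t(x)$ and subtract
it from \eqref{duhamel}. As $M_W=0$, \eqref{Lbounds} gives
\begin{multline*}
\sqrt t\,\|(W-F)(\cdot,t)\|_1
\le C\int_0^{t/2}\!\!\int\min\Big(1,\frac{s+y^2}t\Big)
|\Lambda_s|(\mathrm dy)\dd s\\
+C\int_{t/2}^t\sqrt{\frac t{t-s}}\,\|\Lambda_s\|\dd s
+C\int_{t/2}^\infty\|\Lambda_s\|\dd s.
\end{multline*}
Suppose that $N=\cO(\eta)$ for some rate $\eta$. By \eqref{TV}, the last two
integrals are $\cO((\epsilon+\eta)/\sqrt t)$. In the first integral, $b$
contributes $\cO(J\epsilon)$ and $f$ contributes $\cO(1/t)$. For the part
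$\gamma'W$ we use
\[
\min\Big(1,\frac{s+y^2}t\Big)\le\frac{2(1+s)^{11/10}}t
+\min\Big(1,\frac{y^2}t\Big)\mathbf 1_{y>s^{11/20}}.
\]
The first term contributes $\cO(J_{2/5}\eta)$, and the second is controlled by
\eqref{tail}. Altogether,
\begin{equation}\label{iterate}
\sqrt t\,\|(W-F)(\cdot,t)\|_1=\cO\big(J\epsilon+J_{2/5}\eta\big)+o(T_0).
\end{equation}
So $N=\cO(\eta)$ implies $N=\cO(J\epsilon+T_0+J_{2/5}\eta)$. We start from
$\eta=1$ and apply this three times. By Lemma~\ref{lem:rates}(a), the result is
$N=\cO(J\epsilon+T_0)$. One more use of \eqref{iterate}, with
$\eta=J\epsilon+T_0$, proves (b).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comp}}\label{sec:comp}

Apply Proposition~\ref{prop:decay}(a), with $b=0$ and $f=0$, to
$u[\gamma,v](\gamma(t)+x,t)$. It gives
$\|u[\gamma,v](\cdot,t)\|_1=\cO(t^{-1/2})$. As $\gamma=\cO(\log t)$, it also gives
the existence of $M(u[\gamma,v])$ and part (b). By the Markov property at time
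$t/2$ and Lemma~\ref{lem:surv},
\begin{equation}\label{lip}
\big|u[\gamma,v](\gamma(t)+x,t)\big|\le Cxt^{-3/2}
\qquad\text{for }x\ge0,\ t\ge2.
\end{equation}

We may assume that $|\delta_i-\gamma|\le\epsilon$. The curves
$\gamma_\pm=\gamma\pm\tilde\epsilon$ are regular and
$\gamma_-<\delta_i<\gamma_+$. Since $|u_i|\le u[\gamma_-,|v_i|]$, the bound
\eqref{lip} for $\gamma_-$ shows that $u_i=\cO(\epsilon t^{-3/2})$ between
$\gamma_-$ and $\gamma_+$. This has two consequences. First, the region
$z\le\gamma_+(t)$ contributes $\cO(t^{-3/2})$ to $\|u_i(\cdot,t)\|_1$ and $o(1)$
to $\int zu_i$. Second, $W_i(x,t)=u_i(\gamma_+(t)+x,t)$ satisfies the assumptions
of Section~\ref{sec:decay} for the curve $\gamma_+$, with $f=0$.

Proposition~\ref{prop:decay}(a) now gives the $L^1$ bound, and the existence of
$M(u_i)=M_{W_i}$. Part (c) is Proposition~\ref{prop:decay}(b) for $W_1-W_2$,
because $T_0=\cO(1/t)$ for a compactly supported initial value. For positivity,
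let $A=\sup\delta_i$ and compare with the constant curve $A$ from time $1$
onwards. For $t\ge1$,
\[
\int\big(z-\delta_i(t)\big)u_i(z,t)\dd z\ge\int_A^\infty(z-A)u_i(z,1)\dd z>0,
\]
and the left-hand side tends to $M(u_i)$.\qed

\subsection{Proof of Proposition~\ref{prop:reg}}\label{sec:reg}

(a) By Proposition~\ref{prop:comp}(a) and Lemma~\ref{lem:schauder},
$V_\gamma\in S(1/t)$. Hence $g_\gamma\in S(t^{-3/2})$, and
$\partial_x^3V_\gamma=\cO(t^{-5/2})$ for $x\le\sqrt t$. The equation at $x=0$
reads $\partial_x^2V_\gamma(0,t)=-\gamma'g_\gamma=\cO(t^{-5/2})$. The expansion
follows from Taylor's formula for $x\le\sqrt t$, and from \eqref{lip} for
$x\ge\sqrt t$.

\medskip\noindent(b) The function $W=V_\gamma-V_\beta$ solves the equation of
Lemma~\ref{lem:schauder} with
\[
f=(\gamma'-\beta')\partial_xV_\beta\in S(\epsilon t^{-5/2})
\subset S(t^{-2}J\epsilon).
\]
For each $A$, the function $u_\beta(\cdot,t)$ has Lipschitz constant
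$\cO(t^{-3/2})$ on $(-\infty,(A+1)\sqrt t\,]$. With
Proposition~\ref{prop:comp}(c), this gives
\[
\int_0^{A\sqrt t}|W(x,t)|\dd x
\le\|(u_\gamma-u_\beta)(\cdot,t)\|_1+\cO(\epsilon/t)=\cO(t^{-1/2}J\epsilon).
\]
So $W\in S(t^{-1}J\epsilon)$ by Lemma~\ref{lem:schauder}, and the claim follows.

\medskip\noindent(c) We start from an approximate solution for the curve
$\gamma_0$. It is the self-similar expansion of \cite{EvS00,Hen16,NRR19,Gra19},
and we derive it in the Appendix.

\begin{lem}\label{lem:approx}
There is a smooth function $V(x,t)$, $x\ge0$, $t\ge1$, with $V(0,t)=0$,
$|V|\le Ce^{-x/\sqrt t}$ and $\int_0^\infty xV(x,t)\dd x\to1$, such that
\[
\sqrt{4\pi}\,t^{3/2}\partial_xV(0,t)=1+q(t)+c'/t
\]
for some constant $c'$. The residual
$\partial_tV-\partial_x^2V-\gamma_0'\partial_xV$ belongs to $S(t^{-13/4})$ and is
bounded in modulus by $Ct^{-13/4}e^{-x/\sqrt t}$.
\end{lem}

Let $\chi(t)$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Then
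$W=V_{\gamma_0}-M\chi V$ satisfies the assumptions of Section~\ref{sec:decay} with
$b=0$, $\epsilon=1/(1+t)$ and $M_W=0$. Its initial value differs from $u_0$ by a
compactly supported function. So $T_0=\cO(T)$, and \eqref{defF} gives
\[
\sqrt{4\pi}\,t^{3/2}\partial_xF(0,t)=-T(t)+\cO(1/t).
\]
The function $F$ is caloric and vanishes at $x=0$, so $F\in S(T/t)$ by
Proposition~\ref{prop:decay}(b) and Lemma~\ref{lem:schauder}. The function $W-F$
solves the equation of that lemma with source
$f+\gamma_0'\partial_xF\in S(t^{-2}JT)$. By Proposition~\ref{prop:decay}(b) and
Lemma~\ref{lem:rates}, there is a rate $\eta\ge JT$ such that
$\eta=o(T)+\cO(1/t)$ and $\sqrt t\,\|(W-F)(\cdot,t)\|_1=\cO(\eta)$. Hence
$W-F\in S(\eta/t)$. Adding the slopes of $MV$, $F$ and $W-F$ at $x=0$, we obtain
\[
g_{\gamma_0}=\alpha e^at^{-3/2}(1+q+q_1),\qquad q_1\in S(T),\qquad
q_1=-\big(1+o(1)\big)T/M+\cO(1/t).
\]

Now define smooth curves $\gamma_1,\dots,\gamma_4$ on $[0,\infty)$ by
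$\gamma_{j+1}=\log(g_{\gamma_j}/\alpha)$ for large $t$. Since
$\log(1+q)-q\in S(1/t)$,
\[
\gamma_1-\gamma_0\in S(T),\qquad
\gamma_1-\gamma_0=-\big(1+o(1)\big)T/M+\cO(1/t).
\]
Suppose that $\gamma_j$ is regular, that $t^{3/2}g_{\gamma_j}\to\alpha e^a$ and
that $\gamma_{j+1}-\gamma_j\in S(J^jT)$. Then $\gamma_{j+1}$ is regular and
bounded above, and part (b) gives
$g_{\gamma_{j+1}}/g_{\gamma_j}-1\in S(J^{j+1}T)$. So $\gamma_{j+2}$ is well
defined and the same three properties hold for $j+1$.

We take $\delta_*=\gamma_3$. Then
$\delta_*-\gamma_1\in S(JT)$, where $JT=o(T)+\cO(1/t)$. Finally,
$\log(g_{\delta_*}/\alpha)-\delta_*=\gamma_4-\gamma_3=\cO(J^3T)=\cO(1/t)$.\qed

\section{Zooming in on the boundary, and proofs of Theorems~\ref{thm3}
and~\ref{thm4}}

Throughout this section $h$ converges to a front, so that $r\to0$. To show that
$r=\cO(\epsilon)$ we argue by contradiction, and magnify the solution around times
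at which $r$ is too large.

\subsection{The magnified solution}\label{sec:zoom}

Suppose that $r$ is not $\cO(\epsilon)$, and let $\bar r$ be as in
Lemma~\ref{lem:rates}(c). For each $n$ pick $t$ with $|r(t)|\ge n\epsilon(t)$, and
let $t_n$ attain the supremum that defines $\bar r(t)$. Applying
\eqref{rateineq} to $\bar r$ and to $\epsilon$, we find
\[
\eta_n:=|r(t_n)|=\bar r(t_n)\ge n\epsilon(t_n).
\]
Hence $t_n\to\infty$, $\eta_n\to0$ and $t_n\eta_n\to\infty$. By
Lemma~\ref{lem:rates}(a), $J\bar r(t_n)=o(\eta_n)$. Define
\[
d_n(s)=\delta(t_n+s)-\delta_*(t_n),\qquad\rho_n=\frac{d_n}{\eta_n},\qquad
U_n(z,s)=\frac1{\eta_n}\Big(z-
\frac{u(\delta_*(t_n)+z,\,t_n+s)}{\alpha e^{\delta_*(t_n)}}\Big).
\]
The function $U_n$ is caloric on $\{z>d_n(s)\}$. Writing $t=t_n+s$, we have the
exact relation
\begin{equation}\label{Zh}
h\big(m(t)+x,t\big)=\alpha e^{-x-d_n(s)}
\Big[x+d_n(s)-\eta_nU_n\big(x+d_n(s),s\big)\Big].
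\end{equation}

In statements about these functions, $o(1)$ refers to $n\to\infty$. For
$|s|\le t_n/2$ we have $\delta_*(t)-\delta_*(t_n)=\cO(|s|/t_n)$ and
$\bar r(t)\le\eta_n(1+2|s|/t_n)$. So, uniformly in this range,
\begin{equation}\label{Zrho}
\rho_n(s)=\frac{r(t)}{\eta_n}+o(1)|s|,\qquad|\rho_n(s)|\le1+o(1)|s|,\qquad
|\rho_n(0)|=1.
\end{equation}
In the same range, and uniformly for $z-d_n(s)$ positive and bounded,
Theorem~\ref{thm2} with the rate $\bar r$ gives
\begin{equation}\label{ZU}
U_n(z,s)=\frac1{\eta_n}\E\big[r(t-\tau);\,\tau\le t/2\big]+o(1)(1+|s|),
\end{equation}
where $\tau$ is the first $\sigma$ with $z+B_\sigma\le d_n(s-\sigma)$. The first
term is at most $\bar r(t_n/4)/\eta_n\le4$ in modulus. By interior estimates we
may pass to a subsequence along which
\begin{equation}\label{Zlim}
U_n\to U\ \text{ in }C^\infty_{\rm loc}\big((0,\infty)\times\R\big),\qquad
U\text{ is caloric},\qquad|U|\le4.
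\end{equation}
We will use the following consequence of optional stopping: a bounded caloric
function on $(z_0,\infty)\times\R$ that vanishes continuously at $z=z_0$ is zero.

\subsection{Proof of Theorem~\ref{thm3} and Corollary~\ref{cor1}}

Theorem~\ref{thm2} shows that (i) implies (ii), because $J\epsilon=\cO(\epsilon)$.
Clearly (ii) implies (iii). For the remaining claims, let $\tau_x$ be the hitting
time of $-x$ by $B$. It has a density, and $\E[e^{-i\xi\tau_x}]=e^{-x\sqrt{i\xi}}$
for real $\xi$. Put
\[
\Sigma_x(\xi)=1-x-e^{-x\sqrt{i\xi}}.
\]
We have $x\sqrt{i\xi}=(1\pm i)\theta$ with $\theta=x\sqrt{|\xi|/2}$. So for $x>0$,
$\Sigma_x(\xi)=0$ if and only if $\theta=k\pi$ and $1-x=(-1)^ke^{-k\pi}$ for some
$k\ge1$. Moreover $\Sigma_x(\pm\infty)=1-x$. Thus $\cE$ is exactly the set of
$x>0$ for which $\Sigma_x$ vanishes somewhere on $[-\infty,\infty]$.

\subsubsection*{(iii) implies (i)}

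Suppose that (iii) holds and (i) fails, and use the notation of
Section~\ref{sec:zoom}. We expand \eqref{Zh} at $x=x_0$ to first order in $\eta_n$.
Since $\epsilon(t_n)=o(\eta_n)$, we get $(1-x_0)\rho_n\to U(x_0,\cdot)$ locally
uniformly. As $x_0\ne1$, $\rho_n$ converges locally uniformly to a bounded
continuous function $\rho$ with $|\rho(0)|=1$.

Take $z=x_0$ in \eqref{ZU}. Since $d_n\to0$ locally uniformly,
$\tau\to\tau_{x_0}$ almost surely. Hence
\[
(1-x_0)\rho(s)=\E\big[\rho(s-\tau_{x_0})\big]\qquad\text{for all }s\in\R.
\]
Wiener's lemma (see \cite{Kat04}) states that if $k\in L^1(\R)$, $\lambda\ne0$ and
$\lambda-\hat k$ has no real zero, then $1/(\lambda-\hat k)$ is the Fourier
transform of a finite measure. It applies to $\Sigma_{x_0}$. Convolving the last
equation with that measure gives $\rho=0$, a contradiction.

\subsubsection*{The points of $\cE$}

Let $x_0\in\cE$ and let $h_0$ have compact support. If $x_0\ne1$, put
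$\varphi(t)=\xi t$, where $\Sigma_{x_0}(\xi)=0$. If $x_0=1$, put
$\varphi(t)=t\log t$. In both cases $\Sigma_{x_0}(\varphi'(t))\to0$. Choose a
boundary with
\[
m(t)=2t+\gamma_0(t)+t^{-1/2}\cos\varphi(t)\qquad\text{for large }t.
\]
Since $T=\cO(1/t)$, we have $r(t)=t^{-1/2}\cos\varphi(t)+\cO(1/t)$, whatever the
value of $M$.

For $s\le\sqrt t$ we have $|\delta(t-s)-\delta(t)|\le C/\sqrt t$. So with
probability tending to one, the time $\tau$ in \eqref{main} lies between
$\tau_{x_0-C/\sqrt t}$ and $\tau_{x_0+C/\sqrt t}$. Therefore
$\tau-\tau_{x_0}=\cO(1/t)$ in probability, and
$\varphi(t-\tau)-\varphi(t)+\varphi'(t)\tau_{x_0}\to0$ in probability. Now
\eqref{main} with $\epsilon=t^{-1/2}$ gives
\[
\sqrt t\,\Big(h\big(m(t)+x_0,t\big)-\omega(x_0)\Big)
=\alpha e^{-x_0}\,\mathrm{Re}\Big[e^{i\varphi(t)}
\Sigma_{x_0}\big(\varphi'(t)\big)\Big]+o(1)\to0.
\]
By Lemma~\ref{lem:rates}(c), (iii) holds for some rate that is $o(t^{-1/2})$. For
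that rate (i) fails.

\subsubsection*{The rate $1/t$ cannot be improved}

Suppose that $h(m(t)+x,t)=\omega(x)+o(1/t)$ for each $x$ in a bounded open interval
$I$. As $I\not\subset\cE$, (i) and (ii) hold with $\epsilon=1/t$. By dominated
convergence, the error is then $o(1/t)$ in $L^1(I)$. Choose
$\phi\in C_c^\infty(I)$ with $c:=\alpha\int(1-x)\phi(x)\dd x\ne0$, and let
$w(x,t)=e^xh(m_*(t)+x,t)$. On the support of $\phi$, for large $t$,
\[
\partial_tw=\partial_x^2w+\delta_*'(\partial_xw-w),\qquad
w=\alpha e^{r(t)}\big(x-r(t)\big)+o(1/t)\ \text{ in }L^1.
\]
Affine functions are orthogonal to $\phi''$, so
\[
\frac{\mathrm d}{\mathrm dt}\int w\phi
=\int w\phi''-\delta_*'\int w(\phi+\phi')=c\,\delta_*'(t)+o(1/t).
\]
Hence $\int w\phi\sim-\frac32c\log t$. This is impossible, since $\int w\phi$
converges. The proof of Theorem~\ref{thm3} is complete.\qed

\begin{proof}[Proof of Corollary~\ref{cor1}]
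By Theorem~\ref{thm1}, each side of each equivalence implies that $h$ converges to
a front. By Theorem~\ref{thm3} and Lemma~\ref{lem:rates}(c), the left-hand sides
are then equivalent to $r=o(t^{-1/2})$ and to $r=\cO(1/t)$ respectively. By
\eqref{mstar}, $m_*$ has the expansion on the right if and only if
$T=o(t^{-1/2})$, respectively $T=\cO(1/t)$.

It remains to translate these two conditions. By monotone convergence,
$tT(t)\to\frac14\int y^3u_0(y)\dd y$, which settles (b). With
$\Theta(y)=\int_y^\infty u_0$, we have
\[
C^{-1}\sqrt t\;\Theta(\sqrt t)\le T(t)
\le C\int_0^\infty\min\Big(1,\frac{y^2}t\Big)\Theta(y)\dd y.
\]
So $T=o(t^{-1/2})$ if and only if $\Theta(y)=o(y^{-2})$, which settles (a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm4}(a)}

At $x=1$ the relation \eqref{Zh} gives no compactness for $\rho_n$ at first order,
so $\rho_n$ could oscillate faster and faster. We will see that the relevant
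frequency is $2\log^2(1/\eta_n)$. In the limit, $\rho_n$ has no frequency below this
value, while $\rho_n^2$ has no frequency above it. The next lemma shows that this
cannot happen. The \emph{spectrum} of a bounded function is the support of its
distributional Fourier transform.

\begin{lem}\label{lem:bohr}
Let $D:\R\to\R$ be bounded and continuous. If the spectrum of $D$ does not meet
$(-1,1)$ and the spectrum of $D^2$ is contained in $[-1,1]$, then $D=0$.
\end{lem}

\begin{proof}
We use two classical inequalities for a bounded function $f$. If its spectrum lies
in $[-1,1]$, then $\|f'\|_\infty\le\|f\|_\infty$ (Bernstein, see \cite{Kat04}). If
it is Lipschitz and its spectrum does not meet $(-1,1)$, then
$\|f\|_\infty\le\frac\pi2\|f'\|_\infty$ (Bohr, see \cite{Hor54}).

Suppose that $\|D\|_\infty=1$ and let $f=D^2$. Bernstein's inequality, applied twice
to $f-\frac12$, gives $|f''|\le\frac12$. Then
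$0\le f(s+\sigma)\le f(s)+\sigma f'(s)+\sigma^2/4$ for all $\sigma$, so
$f'^2\le f$. Thus $|D'|\le\frac12$ wherever $D\ne0$. As $D$ is continuous, it is
$\frac12$-Lipschitz. Bohr's inequality gives $1\le\pi/4$, which is false.
\end{proof}

Assume that (a) holds and that $r$ is not $\cO(\epsilon)$. We use the notation of
Section~\ref{sec:zoom} and write $\eta=\eta_n$.

\medskip\noindent\emph{The relation at second order.} By \eqref{Zh} with $x=1$,
uniformly for $|s|\le t_n/2$,
\begin{equation}\label{second}
\eta\,U_n\big(1+d_n(s),s\big)=1+d_n(s)-e^{d_n(s)}+o(\eta^2).
\end{equation}
Hence $U(1,\cdot)=0$. So $U=0$ for $z\ge1$, and then everywhere, because caloric
functions are analytic in $z$.

Let $H=\eta^{-1/3}$, which is $o(t_n)$. For $|s|\le H+1$ and large $n$,
\eqref{Zrho} gives $|d_n(s)|<\sqrt\eta$. By \eqref{ZU} and interior estimates,
$|\partial_zU_n|\le C(1+|s|)$ for $|z-1|\le\frac12$ and $|s|\le H$. Also
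$\partial_zU_n\to0$ locally uniformly. We can therefore replace $1+d_n(s)$ by $1$ in
the argument of $U_n$ in \eqref{second}, and get
\begin{equation}\label{square}
-\frac2\eta\,U_n(1,s)=
\begin{cases}
\rho_n(s)^2+o(1)&\text{locally uniformly in }s,\\
\cO\big((1+|s|)^2\big)&\text{uniformly for }|s|\le H.
\end{cases}
\end{equation}

\medskip\noindent\emph{An exact convolution.} Let $y=1-\sqrt\eta$, and let $\kappa$
be the density of the exit time of $B$ from $(-y,y)$. The exit time has exponential
tails, uniformly in $n$, it is independent of the side of exit, and
$\hat\kappa(\xi)=1/\cosh(y\sqrt{i\xi})$. Define
\[
A_n(s)=\tfrac12\big(U_n(1-y,s)+U_n(1+y,s)\big)\mathbf 1_{|s|\le H},\qquad
F_n=-\frac2\eta\,\kappa*A_n.
\]
By \eqref{ZU}, $|U_n|\le C(1+|s|)$ on the rectangle $|z-1|\le y$, $|s|\le H$.
Optional stopping in this rectangle gives, for some $c>0$,
\[
U_n(1,s)=\kappa*A_n(s)+\cO(He^{-cH})\qquad\text{for }|s|\le H/2.
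\]
Moreover $|F_n|\le CH/\eta=CH^4$ on $\R$. With \eqref{square}, we conclude that
\begin{equation}\label{temp}
F_n=\rho_n^2+o(1)\ \text{ locally uniformly},\qquad
|A_n(s)|+|F_n(s)|\le C(1+|s|)^4\ \text{ on }\R.
\end{equation}

\medskip\noindent\emph{Rescaling time.} Let $\ell=\log(1/\eta)$ and
$\Xi=2\ell^2/y^2$. Put $a_n(s)=A_n(s/\Xi)$, $f_n(s)=F_n(s/\Xi)$ and
$D_n(s)=\rho_n(s/\Xi)$. The functions $a_n$ and $f_n$ are integrable, they obey the
bound in \eqref{temp}, and
\[
\hat a_n=\lambda_n\hat f_n,\qquad
\lambda_n(\xi)=-\tfrac12e^{-\ell}\cosh\big(\ell\sqrt{2i\xi}\big).
\]
For real $\xi$ we have $|\mathrm{Re}\sqrt{2i\xi}|=\sqrt{|\xi|}$. So the entire
functions $\lambda_n$ tend to $0$ uniformly on a complex neighbourhood of any
compact subset of $(-1,1)$. For $|\xi|\ge1$, the $j$-th derivative of
$1/\lambda_n$ is $\cO(\ell^je^{-\ell(\sqrt{|\xi|}-1)})$.

Let $\psi$ be such that $\hat\psi\in C_c^\infty(\R)$. If $\hat\psi$ is supported in
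$(-1,1)$, then $\hat\psi\lambda_n\to0$ in the Schwartz space. If $\hat\psi=1$ near
$[-1,1]$, then $(1-\hat\psi)/\lambda_n\to0$ in the Schwartz space. By the polynomial
bound on $a_n$ and $f_n$, we obtain, locally uniformly,
\begin{align}
\psi*a_n&\to0&&\text{if $\hat\psi$ is supported in $(-1,1)$},\label{high}\\
f_n-\psi*f_n&\to0&&\text{if $\hat\psi=1$ near $[-1,1]$}.\label{low}
\end{align}

\medskip\noindent\emph{The limit.} The functions $\psi*f_n$ are locally bounded and
locally equicontinuous. By \eqref{low}, along a subsequence $f_n$ converges locally
uniformly to a continuous function $f$ with spectrum in $[-1,1]$. By \eqref{temp}
and \eqref{Zrho}, $D_n^2\to f$ locally uniformly and $0\le f\le1=f(0)$. Each $D_n$ is
continuous, so for large $n$ it has constant sign on any given compact interval where
$f>0$. By a diagonal extraction over the components of $\{f>0\}$, we may assume that
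$D_n$ converges locally uniformly to a continuous function $D$ with $D^2=f$.

We claim that $2a_n(s)\to D(s)$ for each $s$. First, $U_n(1+y,s/\Xi)\to U(2,0)=0$.
Next, apply \eqref{ZU} at the point $(\sqrt\eta,s/\Xi)$. On bounded time intervals
$d_n\ge-2\eta$, so $\P(\tau>\sqrt\eta)\le C\eta^{1/4}$. Since $\Xi\sqrt\eta\to0$, on
the event $\{\tau\le\sqrt\eta\}$ we have
\[
r(t-\tau)/\eta=D_n(s-\Xi\tau)+o(1)=D(s)+o(1).
\]
This proves the claim. By \eqref{high} and dominated convergence, the spectrum of $D$
does not meet $(-1,1)$. Lemma~\ref{lem:bohr} gives $D=0$, which contradicts
$f(0)=1$.\qed

\subsection{Proof of Theorem~\ref{thm4}(b)}

Assume that (b) holds and that $r$ is not $\cO(\epsilon)$, and use the notation of
Section~\ref{sec:zoom}. We may take $t_0$ large. The functions $U_n$ and
$Q_n=\partial_zU_n$ are caloric in the strip
\[
\big\{(z,s):d_n(s)<z<d_n(s)+1,\ s>t_0-t_n\big\}
\]
and continuous on its closure. So each of them is the expectation of its value at the
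point where $(z+B_\sigma,s-\sigma)$ leaves the strip. The exit time has exponential
tails, uniformly in $n$, because the strip has width one.

The functions $u$ and $\partial_zu$ are bounded on the boundary of the strip,
uniformly in $n$; for $\partial_zu$ we use (b) on the left side and interior estimates
on the right side. Hence $U_n$ and $Q_n$ are $\cO(t_n^{5/2})$ there. For bounded $s$,
exits before time $-t_n/3$ therefore contribute $o(1)$ to the expectations. For
$|s|\le t_n/3$, \eqref{ZU} and interior estimates give $|U_n|+|Q_n|\le C(1+|s|)$ on the
right side. On the left side, in the same range,
\begin{equation}\label{left}
U_n=\rho_n,\qquad\eta_nQ_n=1-\frac{\alpha'}\alpha e^{d_n}+o(\eta_n).
\end{equation}
Locally the strip converges to $\{0<z<1\}$, so the probability of leaving it on the
right tends to $z$.

It follows first that $\eta_nQ_n(\frac12,0)\to\frac12(1-\alpha'/\alpha)$. By
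\eqref{Zlim} this limit is zero, so $\alpha'=\alpha$. Then \eqref{left} shows that on
the left side $|Q_n|\le C(1+|s|)$, and $U_n+Q_n\to0$ locally uniformly. Consequently
$|Q_n(\cdot,0)|\le C$ across the strip, and $Z=U+\partial_zU$ satisfies
\[
|Z(z,s)|\le z\,\sup|Z(1,\cdot)|\qquad\text{for }0<z<1.
\]
By interior estimates $Z$ is bounded for $z\ge1$. So $Z$ is a bounded caloric function
that vanishes at $z=0$, and $Z=0$. Thus $U$ is a multiple of $e^{s-z}$. As $U$ is
bounded, $U=0$. Finally, for each $z\in(0,1)$,
\[
1=\big|U_n(d_n(0),0)\big|\le|U_n(z,0)|+C\big(z-d_n(0)\big)\to Cz.
\]
This is false for small $z$.\qed

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $G(\xi)=e^{-\xi^2/4}$ and $Q(\xi)=\int_\xi^\infty G$, so that $Q(0)=\sqrt\pi$ and
$\int_0^\infty Q=2$. We work with smooth functions on $[0,\infty)$ whose derivatives of
all orders $j\ge0$ are bounded by a polynomial times $G$. This class is preserved by
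$P\mapsto\int_\xi^\infty P$ and by solving $Z'+\frac\xi2Z=P$. Put
$\cL_\lambda f=f''+\frac\xi2f'+\lambda f$. With $\xi=x/\sqrt t$,
\[
(\partial_t-\partial_x^2)\big(t^{-\lambda}f(\xi)\big)=-t^{-\lambda-1}\cL_\lambda f,
\qquad(\cL_\lambda f)'=\cL_{\lambda+\frac12}f',\qquad
\cL_{\frac12}f=\Big(f'+\frac\xi2f\Big)'.
\]
Let $f_0=\xi G=-2G'$. Then $\cL_1f_0=\cL_2f_0''=0$, $f_0(0)=f_0''(0)=0$, $f_0'(0)=1$,
$f_0'''(0)=-\frac32$ and $\int_0^\infty\xi f_0=\sqrt{4\pi}$. We look for $V$ in the form
\[
\sqrt{4\pi}\,V=t^{-1}f_0(\xi)+t^{-3/2}f_1(\xi)
+t^{-2}\big(f_2(\xi)+c\,f_0''(\xi)\log t\big),
\]
with $f_1(0)=f_2(0)=0$. We have
$\gamma_0'=-\frac32t^{-1}+\frac{3\sqrt\pi}2t^{-3/2}+c_*(1-\log t)t^{-2}$. The terms of
order $t^{-5/2}$ and $t^{-3}$ in the residual vanish if
\begin{equation}\label{odes}
\cL_{\frac32}f_1=\frac32f_0',\qquad
\cL_2f_2=cf_0''+\frac32f_1'-\frac{3\sqrt\pi}2f_0'.
\end{equation}
The residual is then a finite sum of terms $t^{-\lambda}(\log t)^jf(\xi)$ with
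$\lambda\ge\frac72$ and $f$ in our class, so it obeys the stated bounds.

For the first equation, set
\[
Y(\xi)=G(\xi)\Big(-6+3\int_0^\xi\frac QG\Big),\qquad\text{so that}\qquad
Y'+\frac\xi2Y=3Q,\qquad\cL_{\frac12}Y=-3G.
\]
Then $f_1=Y''$ solves it. Evaluating $\cL_{\frac12}Y=-3G$ and its derivative at $0$
gives
\[
f_1(0)=-3-\tfrac12Y(0)=0,\qquad f_1'(0)=-Y'(0)=-3\sqrt\pi.
\]
We also need the integral of $Y$. Since $Q(\xi)=\xi\int_1^\infty G(\xi p)\dd p$,
\[
\int_0^\infty\frac{Q^2}G
=2\sqrt\pi\int_1^\infty\!\!\int_1^\infty
\frac{\mathrm dp\,\mathrm dp'}{(p^2+p'^2-1)^{3/2}}
=2\sqrt\pi\int_1^\infty\frac{\mathrm dp}{p(p+1)}=2\sqrt\pi\log2.
\]
Hence $\int_0^\infty Y=-6\sqrt\pi+3\int_0^\infty Q^2/G=6\sqrt\pi(\log2-1)$.

The right-hand side of the second equation in \eqref{odes} is $P'''$, where
$P=-2cG+\frac32Y-3\sqrt\pi\,Q$. Let $Z$ solve $Z'+\frac\xi2Z=-\int_\xi^\infty P$ with
$Z(0)=0$. Then $\cL_{\frac12}Z=P$, so $f_2=Z'''$ is a solution. Evaluating
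$\cL_1Z'=P'$ at $0$ gives
\[
f_2(0)=P'(0)+\int_0^\infty P=\sqrt\pi\Big(\frac{15}2-2c+9(\log2-1)-6\Big).
\]
This vanishes for $c=\frac92\log2-\frac{15}4$. With this choice, the coefficient of
$(\log t)/t$ in $\sqrt{4\pi}\,t^{3/2}\partial_xV(0,t)$ is
$-\frac32c=\frac98(5-6\log2)=c_*$, and the lemma holds with $c'=f_2'(0)$.
\end{proof}

\end{document}
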